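\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\scl}{\mathrm{scl}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}
\title{Regular orbits on moieties for infinite primitive permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a closed primitive permutation group on a countably infinite set $X$. It is proved that either some subset of $X$ has trivial setwise stabiliser, or every colouring of $X$ with finitely many colours is preserved by $2^{\aleph_0}$ elements of $G$. The first alternative holds exactly when $G$ has algebraicity or has a nowhere dense base. This proves the conjecture of Laflamme, Nguyen Van Th\'e and Sauer that the distinguishing number of a countably infinite primitive homogeneous structure is two or infinite.
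\end{abstract}

\section{Introduction}

Throughout, $X$ is a countably infinite set and $G$ is a closed primitive permutation group on $X$. Thus $G$ is the automorphism group of some structure on $X$, and preserves no equivalence relation other than equality and the universal one. A set $B\subseteq X$ is \emph{distinguishing} if its setwise stabiliser $G_{\{B\}}$ is trivial, that is, if its orbit is regular. The \emph{distinguishing number} of $G$ is the least number of colours in a colouring of $X$ preserved only by the identity. A \emph{moiety} is an infinite subset with infinite complement.

The letters $E,F$ always denote finite subsets of $X$, and $Ea$ means $E\cup\{a\}$. The pointwise stabiliser of $A$ is $G_{(A)}$, and $A$ is a \emph{base} if $G_{(A)}=1$. An \emph{$E$-orbit} is an orbit of $G_{(E)}$. A set or relation is \emph{$E$-definable} if it is $G_{(E)}$-invariant, and \emph{definable} if it is $E$-definable for some $E$; no first order formula is required. A definable set has countably many translates under $G$. The union of the finite $E$-orbits on $X$ is denoted by $\acl(E)$, and $G$ \emph{has algebraicity} if $\acl(E)\neq E$ for some $E$. Finally, $A\subseteq X$ is \emph{nowhere dense} if every infinite definable subset of $X$ has an infinite definable subset disjoint from $A$.

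We prove the following.

\begin{thm}\label{main}
Let $G$ be a closed primitive permutation group on a countably infinite set $X$. Then exactly one of the following holds.

(a) $G$ has a regular orbit on moieties.

(b) Every colouring of $X$ with finitely many colours is preserved by $2^{\aleph_0}$ elements of $G$.

\noindent Moreover, (a) holds if and only if $G$ has algebraicity or has a nowhere dense base.
\end{thm}

\begin{cor}\label{lnsconj}
A countably infinite structure with primitive automorphism group has distinguishing number $2$ or $\aleph_0$.
\end{cor}

The problem comes from finite permutation groups. Cameron, Neumann and Saxl \cite{cns} showed that, apart from the symmetric and alternating groups, only finitely many finite primitive groups have no regular orbit on the power set, and Seress \cite{seress} listed them. In their study of orbit-equivalence, Lockett and Macpherson \cite[Question 4.3]{lm} asked which closed primitive groups of countably infinite degree have a regular orbit on moieties. Theorem~\ref{main} answers this by a criterion, though not by a list.

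The same problem arose for homogeneous structures. The random graph has distinguishing number 2 \cite{ikt}, while that of $({\mathbb Q},<)$ is infinite. Laflamme, Nguyen Van Th\'e and Sauer \cite{lns} treated free amalgamation classes and the homogeneous graphs and digraphs, and conjectured Corollary~\ref{lnsconj} for homogeneous relational structures. Bonato, Laflamme, Pawliuk and Sauer \cite{blps} verified the dichotomy for countable Urysohn metric spaces. Smith, Tucker and Watkins \cite{stw} found distinguishing sets for infinite primitive groups with finite suborbits. Lehner \cite{lehner}, building on Babai \cite{babai}, found them for all locally compact groups with no non-trivial element of finite support.

We say that \emph{exchange holds} if $x\in\acl(Ea)\setminus\acl(E)$ always implies $a\in\acl(Ex)$. There are three cases to consider:

(1) $G$ has no algebraicity;

(2) $G$ has algebraicity, and exchange holds;

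(3) exchange fails (so $G$ has algebraicity).

\noindent The following known results will be used.

\begin{thm}\label{facts}
(i) {\rm\cite{neumann}} Let a group $H$ act on a set with finite subsets $Y,Y'$. If every point of $Y$ has infinite orbit, then $Y^h\cap Y'=\emptyset$ for some $h\in H$.

(ii) {\rm\cite{bpp}} Let $H\leq\Sym(X)$ and $V\subseteq X$. If there is a finite bound on $|V\setminus V^h|$ for $h\in H$, then $V$ has finite symmetric difference with an $H$-invariant set.

(iii) {\rm\cite[Theorem 3.3D]{dm}} If $G\neq\Sym(X)$, then every non-identity element of $G$ has infinite support.

(iv) {\rm\cite{lehner}} Let $H\leq\Sym(X)$ be closed, with all orbits of some $H_{(F)}$ finite. If every non-identity element of $H$ has infinite support, then $H$ has a distinguishing set.
\end{thm}

Cases (1) and (3) share a topological tool. Let $\cD$ be a countable $G$-invariant Boolean algebra of subsets of $X$ containing the finite sets. Its \emph{Stone space} of ultrafilters is compact and metrisable, $G$ acts on it by homeomorphisms, and we identify $X$ with its dense set of isolated points. We shall encode a closed subset of this space in a subset of $X$, and then apply the next lemma. The proof uses the classical device of tagging points by Cantor--Bendixson rank.

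\begin{lem}\label{tags}
Let $K$ be a Cantor space, let $C\subseteq K$ be closed and nowhere dense, and let $D\subseteq K$ be dense. There is a countable set $Z\subseteq D\setminus C$ whose closure $P$ contains $C$, such that every homeomorphism of $P$ fixes $C$ pointwise.
\end{lem}

\begin{proof}
We may suppose that $C\neq\emptyset$. Take a sequence $(c_n)_{n\geq1}$ in $C$, every tail of which is dense in $C$. Choose disjoint non-empty clopen sets $Q_n\subseteq K\setminus C$, with all points of $Q_n$ within $1/n$ of $c_n$. Pick $z_n\in D\cap Q_n$, and partition $Q_n\setminus\{z_n\}$ into non-empty clopen sets $Q_{n,i}$ ($i\in\N$) converging to $z_n$.

Let $P_n$ consist of $z_n$, the sets $Q_{n,i}$ with $i$ even, and, for each odd $i$, a countable compact subset of $D\cap Q_{n,i}$ in which the greatest Cantor--Bendixson rank of a point is $n-1$. (Such subsets exist by induction on $n$.) Then $P:=C\cup\bigcup_nP_n$ is closed, and has a countable dense subset $Z\subseteq D\setminus C$.

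Each point of $C$ is a limit of points of $P$ of any given finite rank. Hence $z_n$ is the only point of the perfect kernel of $P$ which is a limit of points of rank $n-1$ but not of points of rank $n$. So a homeomorphism of $P$ fixes every $z_n$, and therefore every point of $C$.
\end{proof}

The three cases are treated in Sections 2, 3 and 4 respectively. Section 5 contains some consequences and questions.

\section{$G$ without algebraicity}

Here we assume that $G$ has no algebraicity, and prove the following.

\begin{prop}\label{noalg}
If $G$ has a nowhere dense base, then it has a distinguishing set. Otherwise, Theorem~\ref{main}(b) holds.
\end{prop}

For $\Sym(X)$ the nowhere dense sets are finite and (b) holds, so we suppose that $G\neq\Sym(X)$. The orbits $x^{G_{(E)}}$ with $x\notin E$ form a countable basis for a $G$-invariant topology on $X$. Finite sets are closed and non-empty open sets are infinite. Every infinite definable set contains a basic open set, so `nowhere dense' has its usual meaning.

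This topology is Hausdorff. Indeed, write $x\sim y$ if $x,y$ lie in the same $E$-orbit whenever $x,y\notin E$. Suppose that $x\sim y\sim z$ are distinct and $x,z\notin E$. We may replace $y$ by an image under $G_{(\{x,z\})}$ outside $E$, so $x,z$ lie in the same $E$-orbit. Thus $\sim$ is an invariant equivalence relation. If it were universal then $G$ would be highly transitive, and so equal to $\Sym(X)$. Hence $\sim$ is equality. In particular, every non-empty open set contains arbitrarily many disjoint basic open sets.

\begin{lem}\label{ndbase}
If $G$ has a nowhere dense base $A$, then it has a distinguishing set.
\end{lem}

\begin{proof}
Let $\cD$ be generated by the $E$-orbits, for all $E$. The non-principal ultrafilters on $\cD$ form a Cantor space $K$. For $x\in A$ choose $q_x\in K$ containing all basic neighbourhoods of $x$. As $X$ is Hausdorff, an element of $G$ fixing $q_x$ fixes $x$.

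Every infinite member of $\cD$ contains an infinite $E$-orbit $U$ disjoint from $A$, for some $E$, and $U\in q_x$ only if $x\in E$. So the closure $C$ of $\{q_x:x\in A\}$ is nowhere dense in $K$. Take $P$ as in Lemma~\ref{tags}, and choose $B\subseteq X$ whose set of accumulation points in the Stone space is $P$. Then $G_{\{B\}}$ preserves $P$, so fixes $C$ and $A$ pointwise.
\end{proof}

We say that $V$ \emph{cuts} $U$ if $U\cap V$ and $U\setminus V$ are both non-empty.

\begin{lem}\label{cut}
Suppose that $G$ has no nowhere dense base, and let $V$ be an infinite $F$-orbit. Then there are non-empty open sets $U_1,\ldots,U_k\subseteq V$ such that no translate of $V$ cuts all the $U_i$.
\end{lem}

\begin{proof}
Suppose not. Call $W\subseteq X$ \emph{avoidable} if any finitely many non-empty open subsets of $V$ are all cut by some $V^g$ with $F^g\cap W=\emptyset$. Thus $\emptyset$ is avoidable. If $W$ is avoidable and $O_0,\ldots,O_{|F|}$ are disjoint, then some $W\cup O_i$ is avoidable. For otherwise, by combining the finite families which witness failure, we obtain $g$ such that $F^g$ meets every $O_i$. Hence there are avoidable sets $\emptyset=W_0\subseteq W_1\subseteq\cdots$, each a finite union of basic open sets, with dense union. Let $W_n$ be $E_n$-definable, with $E_0=\emptyset$.

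Call a 2-subset of $V$ \emph{$n$-separated} if it is cut by some $V^g$ with $F^g\cap W_n=\emptyset$. Let $x,y\in V$ be distinct, with $x\notin E_n$. Some such $V^g$ cuts the open set $V\cap x^{G_{(E_ny)}}$, so cuts $\{x',y\}$ for some $x'$ in this set. Applying an element of $G_{(E_ny)}$, we see that $\{x,y\}$ is $n$-separated. So all 2-subsets of $V$ are 0-separated, and for each $n$ all but finitely many are $n$-separated.

Enumerate the 2-subsets of $V$. Let $n(k)\leq k$ be greatest such that the $k$th is $n(k)$-separated, and let $g_k$ be a witness. Then $n(k)\to\infty$, so $A:=F\cup\bigcup_kF^{g_k}$ meets each $W_n$ in a finite set, and is nowhere dense. The group $G_{(A)}$ preserves $V$ and each $V^{g_k}$, so fixes $V$ pointwise.

Now cover $X$ by translates $V^{h_1},V^{h_2},\ldots$, and put
\[A^*:=\bigcup_n\Bigl(A^{h_n}\setminus\bigcup_{m<n}V^{h_m}\Bigr).\]
This meets each $V^{h_m}$ in a nowhere dense set, so is nowhere dense. By induction on $n$, the group $G_{(A^*)}$ fixes $A^{h_n}$ and $V^{h_n}$ pointwise. So $A^*$ is a base, a contradiction.
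\end{proof}

\begin{lem}\label{local}
Suppose that $G$ has no nowhere dense base. Let $N$ be $E$-definable, and let $V\subseteq N$ be a basic open set. Then there is a finite $A\subseteq N$ such that $V$ contains an infinite $(E\cup A)$-orbit.
\end{lem}

\begin{proof}
If this fails for $V$, then it fails for every $G_{(E)}$-translate of $V$. Take $U_1,\ldots,U_k$ from Lemma~\ref{cut}, and points $x_i\in U_i$. We construct $G_{(E)}$-translates $V_0=V,V_1,\ldots,V_k$ and points $y_j\in U_j$, such that $V_j$ contains $x_1,\ldots,x_k$ and omits $y_1,\ldots,y_j$.

Given $V_{j-1}$, put $A:=\{x_1,\ldots,x_k,y_1,\ldots,y_{j-1}\}$ and pick $y_j\in U_j\setminus(E\cup A)$. The $(E\cup A)$-orbit of $y_j$ is not contained in $V_{j-1}$, so some $G_{(E\cup A)}$-translate $V_j$ of $V_{j-1}$ omits $y_j$. At the end $V_k$ cuts every $U_i$, a contradiction.
\end{proof}

For $({\mathbb Q},<)$, statement (b) is proved by going back and forth in an interval on which each colour is dense or absent; see \cite{lns}. We now construct a subgroup of $G$ in which that argument can be run.

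\begin{proof}[Proof of Proposition~\ref{noalg}]
By Lemma~\ref{ndbase} we may assume that there is no nowhere dense base. Fix a colouring with finitely many colours. Call an open set \emph{uniform} if the same colours occur in all its non-empty open subsets. By minimising the set of colours, we find a uniform basic open set inside any non-empty open set.

We choose finite sets $\emptyset=E_0\subseteq E_1\subseteq\cdots$ and uniform open sets $P_n$, with $P_n$ being $E_n$-definable. Write $W_n:=P_1\cup\ldots\cup P_n$. If the $n$th basic open set meets $W_{n-1}$, put $P_n:=\emptyset$ and $E_n:=E_{n-1}$. Otherwise take a uniform basic open $V$ inside it, and apply Lemma~\ref{local} with $N=X\setminus W_{n-1}$. Put $E_n:=E_{n-1}\cup A$, and let $P_n\subseteq V$ be an infinite $E_n$-orbit. Then $W:=\bigcup_nW_n$ is dense and open, and is disjoint from every $E_n$. Note that
\begin{equation}\label{tail}
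\text{if each $A_k\subseteq X\setminus W_k$ is nowhere dense, then so is $\textstyle\bigcup_kA_k$.}
\end{equation}

Call a finite partial map on $X$ \emph{$n$-free} if, for every nowhere dense $A\subseteq X\setminus W_n$, it extends to an element of $G_{(A)}$. Call it \emph{free} if it is $n$-free for some $n$, and hence for all larger $n$. Free maps are closed under restriction, inversion and composition, and conjugation by $G_{(E_n)}$ preserves $n$-freeness.

\medskip
{\em Claim 1.} Some map $x\mapsto y$ with $x\neq y$ is free. Also, any free map $p$ has a free extension defined at any given point $w$.

\medskip
{\em Proof of Claim 1.} Suppose that the first assertion fails. For the $k$th pair $(x,y)$ of distinct points, choose a nowhere dense $A_k\subseteq X\setminus W_k$ such that no element of $G_{(A_k)}$ takes $x$ to $y$. By (\ref{tail}), $\bigcup_kA_k$ is a nowhere dense base, a contradiction.

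Suppose that the second fails, with $p$ being $n$-free. For the $k$th point $w_k$ of $X$, choose a nowhere dense $A_k\subseteq X\setminus W_{n+k}$ such that no element of $G_{(A_k)}$ extends $p$ and takes $w$ to $w_k$. Then $A:=\bigcup_kA_k$ is nowhere dense and disjoint from $W_n$, but no element of $G_{(A)}$ extends $p$. This is again a contradiction.

\medskip
Let $H$ be the group of permutations of $X$ all of whose finite restrictions are free. As $G$ is closed, $H\leq G$. By Claim 1 and back-and-forth, every free map extends to an element of $H$, and $H\neq1$. Since $X\setminus W$ is nowhere dense, $H$ fixes it pointwise. So $H$ fixes each $E_n$ pointwise and preserves each $P_n$.

\medskip
{\em Claim 2.} If $H$ moves $w$ and $w\notin F$, then $w^{H_{(F)}}$ contains a neighbourhood of $w$.

\medskip
{\em Proof of Claim 2.} Suppose first that $w\notin(Fw)^h$ for some $h\in H$. The restriction $p$ of $h$ to $Fw$ is $n$-free for some $n$. Put $E:=E_n\cup F\cup(Fw)^h$, so $w\notin E$. For $g\in G_{(E)}$, the conjugate $p^g$ is free, agrees with $p$ on $F$, and takes $w^g$ to $w^h$. So the free map $p(p^g)^{-1}$ fixes $F$ pointwise and takes $w$ to $w^g$. Thus $w^{H_{(F)}}\supseteq w^{G_{(E)}}$.

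This applies when $F=\emptyset$, so $w^H$ is infinite. Hence a suitable $h$ exists for every $F$.

\medskip
Now let $p$ be a colour-preserving free map with range $F$, let $h\in H$ extend $p$, and let $w$ lie outside the domain of $p$. If $H$ fixes $w$, extend $p$ by $w\mapsto w$. Otherwise $w$ and $w^h$ lie in the same $P_n$. By Claim 2 and uniformity, the $H_{(F)}$-orbit of $w^h$ contains infinitely many points with the colour of $w$. Each gives a colour-preserving free extension of $p$ to $w$. The same applies to $p^{-1}$. As $H$ moves infinitely many points, back-and-forth yields $2^{\aleph_0}$ colour-preserving elements of $H$.
\end{proof}

\section{$G$ with algebraicity and exchange}

The goal of this section is the following.

\begin{prop}\label{exch}
If $G$ has algebraicity and exchange holds, then $G$ has a distinguishing set.
\end{prop}

We begin with two lemmas which do not assume exchange, and are needed again in Section 4. The first is a directed version of the distinct spheres argument of \cite{stw}.

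\begin{lem}\label{spheres}
If $\acl(x)\neq\{x\}$ for some $x$, then $G$ has a distinguishing set.
\end{lem}

\begin{proof}
There is a $G$-invariant loopless digraph on $X$ with finite non-zero out-degree. Let $\Sigma_n(x)$ be the finite set of points at directed distance exactly $n$ from $x$. Each is non-empty, since otherwise the sets $\bigcup_n\Sigma_n(x)$ would be finite blocks of imprimitivity. As
\[\Sigma_{n+1}(x)\subseteq\bigcup_{y\in\Sigma_1(x)}\Sigma_n(y),\]
the equivalence relation `$\Sigma_n(x)=\Sigma_n(y)$ for all large $n$' is not universal. So it is equality.

Treat the pairs $x\neq y$ in turn. Choose $n$ such that $\Sigma_n(x)$ and $\Sigma_n(y)$ are distinct and avoid the finitely many points already decided. Put $\Sigma_n(x)$ into $B$, and exclude the non-empty set $\Sigma_n(y)\setminus\Sigma_n(x)$. Then no element of $G_{\{B\}}$ takes $x$ to $y$.
\end{proof}

\begin{lem}\label{ad}
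(i) Suppose that $G$ preserves a countable family of at least two infinite subsets of $X$, any two of which have finite intersection. Then $G$ has a distinguishing set.

(ii) Suppose that $G$ preserves a pregeometry $\cl$ on $X$ in which some $\cl(E)$ is infinite. Then $G$ has a distinguishing set, or $X=\cl(F)$ for some $F$.
\end{lem}

\begin{proof}
(i) List the family as $V_1,V_2,\ldots$. By putting into $B$, at stage $n$, finitely many points of $V_n\setminus\bigcup_{m<n}V_m$, we can make the numbers $|B\cap V_n|$ finite and distinct. Then $G_{\{B\}}$ preserves each $V_n$. By primitivity, no two points lie in exactly the same sets $V_n$, so $G_{\{B\}}=1$.

(ii) The infinite closed sets of least dimension have pairwise finite intersections. If there is only one, then it is $X$. Otherwise (i) applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{exch}]
Here $\acl$ is a pregeometry. If $X=\acl(F)$ for some $F$, apply Theorem~\ref{facts}(iii),(iv). So by the two lemmas we may assume that every $\acl(E)$ is finite, and that $\acl(x)=\{x\}$ for all $x$. There is a circuit (a minimal dependent set), say of size $r+1$, where $r\geq2$. For $B\subseteq X$ and $y\in X$, let $\rho_B(y)$ be the number of circuits of size $r+1$ which contain $y$ and lie in $B\cup\{y\}$.

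\medskip
{\em Claim.} If $B\subseteq E$ and $x\in E$, there is $F$ such that $\rho_{B\cup F}(x)=\rho_B(x)+1$, and $\rho_{B\cup F}(y)=\rho_B(y)$ for all other $y\in E$.

\medskip
{\em Proof of Claim.} By transitivity there is a circuit $\{x,f_1,\ldots,f_r\}$. For $i=1,\ldots,r-1$ in turn, move it by an element fixing $x,f_1,\ldots,f_{i-1}$ so that $f_i$ lies outside the finite set $\acl(Ef_1\ldots f_{i-1})$. Then $F:=\{f_1,\ldots,f_r\}$ has dimension $r-1$ over $E$. Any $r-1$ of its points span it over $x$, so every proper subset of $F$ is independent over $E$.

Thus $F\cap E=\emptyset$, and a circuit in $E\cup F$ which meets $F$ contains $F$. If it has size $r+1$, then it is $Fy$ for some $y\in E\cap\acl(F)$. Here $y=x$, since otherwise $F$ would have dimension $r-2$ over $\{x,y\}$. This proves the claim.

\medskip
Enumerate $X$ as $x_1,x_2,\ldots$. At stage $n$, use the claim repeatedly to make $\rho_B(x_n)$ exceed $\rho_B(x_1),\ldots,\rho_B(x_{n-1})$ without changing these values. For the resulting set $B$ the function $\rho_B$ is injective, so $G_{\{B\}}=1$.
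\end{proof}

\section{$G$ without exchange}

It remains to prove the following.

\begin{prop}\label{noexch}
If exchange fails, then $G$ has a distinguishing set.
\end{prop}

Until this is proved, we assume that exchange fails and that there is no distinguishing set. By Lemma~\ref{spheres}, $\acl(x)=\{x\}$ for all $x$.

The plan is as follows. To make $g\in G_{\{B\}}$ fix $x$, it is enough to make it fix a point in each of a certain tree of infinite sets. A diagonal argument achieves this for an infinite set whose points have finite orbits once a finite set and certain ultrafilters are fixed. The ultrafilters are fixed by means of Lemma~\ref{tags}, so those needed for all the points $x$ must together be nowhere dense. We therefore set aside more and more of $X$, and show that later requirements can be moved out of the part set aside.

Call a definable set $U\subseteq X$ \emph{large} if there are non-empty definable sets $U_\sigma\subseteq U$, indexed by the finite binary sequences, with $U_{\sigma0},U_{\sigma1}$ disjoint subsets of $U_\sigma$. Other definable sets are \emph{small}. An infinite definable set is \emph{minimal} if its definable subsets are all finite or cofinite in it. It then differs finitely from some $E$-orbit, so there are countably many minimal sets. A definable set which meets infinitely many $E$-orbits, for one $E$, is large.

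We use the standard properties of Cantor--Bendixson (Morley) rank in the Boolean algebra of definable sets. The small sets are those with ordinal rank, together with $\emptyset$. They form an ideal, and each infinite small set contains a minimal set. For small $U$, let $\mu(U)$ be the pair (rank, degree), ordered lexicographically with $\mu(\emptyset)$ least. A definable $U'\subseteq U$ is \emph{full} in $U$ if $\mu(U')=\mu(U)$. Any finitely many full subsets of a non-empty small set have a common point.

For $\Gamma\subseteq X^2$, write $\Gamma(I):=\{b:(a,b)\in\Gamma\text{ for some }a\in I\}$ and $\Gamma^b:=\{a:(a,b)\in\Gamma\}$.

\begin{lem}\label{union}
If $\Gamma$ is definable, $I$ is small, and $\Gamma(a)$ is small for all $a\in I$, then $\Gamma(I)$ is small.
\end{lem}

\begin{proof}
Take a counterexample with $\mu(I)$ least. Then $I$ has degree 1, so for each $E$ defining $I$, exactly one $E$-orbit in $I$ is full. Hence, for each large $V\subseteq\Gamma(I)$, the value $\mu(V\cap\Gamma(a))$ is a constant $\nu(V)$ for $a$ in a full subset of $I$. Choose $V$ with $\nu(V)$ least. By the choice of $I$, $\nu(V)\neq\mu(\emptyset)$. Split $V$ into two large sets. Both have the same value of $\nu$ as $V$, so some non-empty $V\cap\Gamma(a)$ has two disjoint full subsets, which is impossible.
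\end{proof}

Let $\scl(E)$ be the union of the small $E$-orbits. Below, $\cl$ stands for either $\acl$ or $\scl$. If $a\in\cl(E)$ then $\cl(Ea)=\cl(E)$; for $\scl$ this follows from Lemma~\ref{union}. Call a large set $U$ \emph{solid} if $U\cap\scl(E)$ is small for every $E$. Large subsets of solid sets are solid. Put
\[D_{\cl}(x/E):=\{a\in X:x\in\cl(Ea)\}.\]

\begin{lem}\label{freeseq}
Let $\cl=\acl$, or let $\cl=\scl$ and suppose that there is a solid set. Then there are $x,f_1,\ldots,f_t$ with $x\in\cl(f_1\ldots f_t)$ and $f_i\notin\cl(xf_1\ldots f_{i-1})$ for all $i$.
\end{lem}

\begin{proof}
First, exchange fails for $\cl$. For suppose that it holds for $\scl$. Then $\scl\neq\acl$, so some $\scl(E)$ is infinite. By Lemma~\ref{ad}(ii), $X=\scl(F)$ for some $F$, and no set is solid.

Choose $F=\{f_1,\ldots,f_{t-1}\}$ of least size such that there are $x,f_t$ with $x\in\cl(Ff_t)\setminus\cl(F)$ and $f_t\notin\cl(Fx)$. Let $i<t$. Then $f_i\notin\cl(f_1\ldots f_{i-1})$, since $f_i$ cannot be deleted from $F$. If $f_i\in\cl(xf_1\ldots f_{i-1})$, then exchange over the smaller set $\{f_1,\ldots,f_{i-1}\}$ gives $x\in\cl(F)$, a contradiction.
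\end{proof}

\begin{lem}\label{fibres}
Let $U$ be $E_0$-definable. Suppose that either

(i) $\cl=\scl$ and $U$ is solid, or

(ii) $\cl=\acl$, $U$ is infinite, and $U\cap\acl(E)$ is finite for every $E$.

\noindent Then there are $E\supseteq E_0$ and $x\in U\setminus\cl(E)$ such that $D_{\cl}(x/E)$ is large.
\end{lem}

\begin{proof}
(i) Take $x_0,f_1,\ldots,f_t$ from Lemma~\ref{freeseq}. For $\bar a\in X^i$, let $R_i(\bar a)$ be the set of $y$ such that $(y,\bar a)$ is in the $G$-orbit of $(x_0,f_1,\ldots,f_i)$. Then $R_0=X$, and each $R_t(\bar a)$ is small. Choose $i$ greatest such that some $U\cap R_i(\bar a)$ is large. Put $E:=E_0\bar a$ and take $x\in(U\cap R_i(\bar a))\setminus\scl(E)$. The set of $b$ with $x\in R_{i+1}(\bar ab)$ is large. For each such $b$, the point $x$ lies in the small $Eb$-definable set $U\cap R_{i+1}(\bar ab)$.

(ii) If $U$ has no minimal subset, then its small subsets are finite. So $U\cap\scl(E)=U\cap\acl(E)$ for all $E\supseteq E_0$, and (i) applies.

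Otherwise $U$ contains a minimal $E$-orbit $V$, for some $E=\{e_1,\ldots,e_r\}\supseteq E_0$. Let $x\in V$, and suppose that $D_{\acl}(x/E)$ is small. This set meets the $E$-orbit of every $a$ with $V\cap\acl(Ea)\neq\emptyset$. So there are finitely many such orbits, and $|V\cap\acl(Ea)|$ is bounded for $a\in X$.

Let $P$ be the group of all $g\in G$ with $V\triangle V^g$ finite, and let $P_i$ be the pointwise stabiliser in $P$ of $e_1,\ldots,e_i$. By downward induction we find $P_i$-invariant sets $V_i$ with $V\triangle V_i$ finite, starting with $V_r=V$. For $g\in P_{i-1}$, the finite set $V\setminus V_i^g$ is $Ee_i^g$-definable, so has bounded size. Hence $|V_i\setminus V_i^g|$ is bounded, and Theorem~\ref{facts}(ii) gives $V_{i-1}$.

As $V_0$ is minimal and $P$-invariant, its distinct translates have finite intersections. By Lemma~\ref{ad}(i), $V_0=X$, so $X$ is minimal. Now take $y\in\acl(Fa)\setminus\acl(F)$ with $a\notin\acl(Fy)$, and let $\Gamma$ be the $F$-orbit of $(y,a)$. The sets $\Gamma(y')$, for $y'$ in the infinite $F$-orbit of $y$, are cofinite. But each point lies in at most $|\Gamma^a|$ of them, a contradiction.
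\end{proof}

A \emph{tree} of height $t$ is a non-empty set of sequences from $X$ of length at most $t$, closed under initial segments, in which each sequence of length less than $t$ can be extended by infinitely many points. These points form its \emph{successor set}. The sequences of length $t$ are the \emph{leaves}, and subtrees are required to have the same height. By induction on $t$, any colouring of the leaves with finitely many colours is constant on the leaves of some subtree.

The \emph{class} of a minimal set is its equivalence class modulo finite sets. A minimal set is \emph{exceptional} if its class has a finite $G$-orbit.

\begin{lem}\label{tree}
Let $x\in X$, and let $M$ be a finite union of non-exceptional minimal sets. There is a tree whose successor sets are definable and disjoint from $M$, such that the pointwise stabiliser of each leaf fixes $x$.
\end{lem}

\begin{proof}
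We first show that $G_x$ can move $M$.

\medskip
{\em Claim.} If $Y$ is an infinite $G$-orbit of classes of minimal sets, then $G_x$ has no finite orbit on $Y$.

\medskip
{\em Proof of Claim.} Suppose that $Y_x$ is such an orbit. Put $Y_{x^g}:=Y_x^g$, and for $p\in Y$ put $X_p:=\{y:p\in Y_y\}$. Each point lies in exactly $|Y_x|$ of the $X_p$. If the $X_p$ are infinite, let $k$ be greatest such that $\bigcap_{p\in I}X_p$ is infinite for some $k$-subset $I$ of $Y$. These infinite intersections form a family as in Lemma~\ref{ad}(i), a contradiction. So the $X_p$ are finite. As $\acl(x)=\{x\}$ they are singletons, and the sets $Y_y$ partition $Y$.

Enumerate $X$ as $x_1,x_2,\ldots$. Choose disjoint representatives $V_p$ of the classes $p\in Y$, with $V_p\subseteq\{x_m:m>n\}$ when $p\in Y_{x_n}$. Recursively define an injection $\theta:X\to\{0,1\}^\omega$ such that, if $x_m\in V_p$ and $p\in Y_{x_n}$, then $\theta(x_m)_k=\theta(x_n)_{k+1}$ for all $k<m$. Put $B_k:=\{y:\theta(y)_k=1\}$. Then $y\in B_{k+1}$ if and only if $V_p\setminus B_k$ is finite for all $p\in Y_y$. So $G_{\{B_0\}}$ preserves every $B_k$ and is trivial, a contradiction.

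\medskip
By transitivity, Lemma~\ref{freeseq} for $\acl$ holds with our given $x$. The $G_x$-images of $\bar f=(f_1,\ldots,f_t)$ are the leaves of a tree $T_x$. For each leaf $\bar a$, the orbit $x^{G_{(\bar a)}}$ has the same finite size $d$.

Let $y\neq x$, and take $d$ distinct $G_x$-images of $y$. For each leaf $\bar a$, the orbit $x^{G_{(\bar a)}}$ omits one of them. Passing to a subtree and translating by an element of $G_x$, we obtain a tree $T^y$ with $y\notin x^{G_{(\bar a)}}$ for all its leaves $\bar a$. Now above each leaf $\bar a$ of $T_x$, graft in succession the trees $T^y$ for the $d-1$ points $y\neq x$ of $x^{G_{(\bar a)}}$. We get a tree of height $dt$, the stabiliser of each leaf of which fixes $x$.

By the claim and Theorem~\ref{facts}(i), $M$ has $dt+1$ images under $G_x$ with pairwise finite intersections. Delete all sequences which meet these intersections. Each remaining leaf misses one of the images. So, again passing to a subtree and translating, we may assume that all leaves miss $M$. The union of all trees of height $dt$ with these two properties of the leaves is again such a tree. It is invariant under $G_x\cap G_{\{M\}}$, so its successor sets are definable.
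\end{proof}

We next describe two ways of setting aside part of $X$. The first is for solid sets. A \emph{correspondence} over $F$ is an $F$-orbit $\Gamma$ on $X^2$ whose domain is solid and whose \emph{fibres} $\Gamma^b$ are small. By Lemma~\ref{union}, $\Gamma(V)$ is large for every large subset $V$ of the domain. Call $\Gamma$ \emph{tight} if, whenever $E\supseteq F$, $(a,b)\in\Gamma$ and $a\notin\scl(E)$, the $Eb$-orbit of $a$ is full in $\Gamma^b$. Every correspondence contains a tight one, obtained by minimising $\mu$ of the fibres.

A \emph{chain} is a sequence $(\Gamma_j,F_j,L_j)_{1\leq j\leq m}$ such that
\begin{itemize}
\item $\Gamma_j$ is a tight correspondence over $F_j$;
\item $L_j$ is a large subset of its domain, and is an $E$-orbit for some $E$;
\item the range of $\Gamma_j$ is disjoint from $L_1\cup\ldots\cup L_j$.
\end{itemize}
Given a chain, we put $W:=L_1\cup\ldots\cup L_m$. We say that $E$ \emph{defines the chain} if it contains each $F_j$ and defines each $L_j$.

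\begin{lem}\label{transport}
If $E$ defines the chain and $D:=D_{\cl}(x/E)$ is large, then $D\setminus W$ is large.
\end{lem}

\begin{proof}
We show by induction on $j$ that $D\setminus(L_1\cup\ldots\cup L_j)$ is large. The step is clear if $D\cap L_j$ is small. Otherwise, as $L_j$ is solid, $D\cap L_j$ contains a large $Ex$-orbit $O$. It suffices to show that $\Gamma_j(O)\subseteq D$. So let $(a,b)\in\Gamma_j$ with $a\in O$.

If $\cl=\scl$, then $x\in\scl(Ea)\subseteq\scl(Eb)$. Suppose that $\cl=\acl$. By tightness $O\cap\Gamma_j^b$ is full in $\Gamma_j^b$, and hence so is $O^g\cap\Gamma_j^b$ for each $g\in G_{(Eb)}$. Thus any finitely many such sets $O^g$ have a common point $a'$. The corresponding pairs $(x^g,a')$ all lie in the $E$-orbit of $(x,a)$. It follows that $|x^{G_{(Eb)}}|\leq|x^{G_{(Ea)}}|$, which is finite.
\end{proof}

\begin{lem}\label{extend}
Given a chain and a solid set $U$ disjoint from $W$, there is a tight correspondence whose domain lies in $U$, and whose range is disjoint from both $W$ and its domain.
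\end{lem}

\begin{proof}
It is enough to find a correspondence with these properties, since we may then pass to a tight one inside it. By Lemmas~\ref{fibres} and~\ref{transport}, there are $E$ defining $U$ and the chain, and $x\in U\setminus\scl(E)$, such that $D:=D_{\scl}(x/E)\setminus W$ is large. Let $L$ be the $E$-orbit of $x$. If there is $a\in D\setminus L$, take the $E$-orbit of $(x,a)$.

Otherwise $D\subseteq L$, so $D$ is solid and contains a point $a\notin\scl(Ex)$. Write $u\to v$ if $(u,v)$ is in the $E$-orbit of $(x,a)$. This is an irreflexive relation on $L$ in which every point has a successor. If it were transitive then, being a single orbit, it would be a dense partial order. Repeated subdivision would then show that the interval between $x$ and $a$ is large, whereas it lies in the small $Ea$-orbit of $x$.

Hence there is $b$ with $a\to b$ but not $x\to b$. The points $a,b$ lie in different $Ex$-orbits in $L$, and $a\in\scl(Eb)\setminus\scl(Ex)$. So the $Ex$-orbit of $(a,b)$ is as required.
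\end{proof}

The second way is for sets which are not solid. Let $\cO$ be the countable Boolean algebra generated by all $E$-orbits on $X$ and all sets $\scl(E)$ and $D_{\acl}(x/E)$. Call a definable set $R$ \emph{light} if $O\setminus R$ is large for every large $O\in\cO$. We have the following property.
\begin{equation}\label{light}
\begin{minipage}{0.85\textwidth}
If $R$ is light and $U\subseteq\scl(E)$ is large, then $R\cup U'$ is light for some large $U'\subseteq U$.
\end{minipage}
\end{equation}
Indeed, after enlarging $E$, the set $U$ is a union of infinitely many small $E$-orbits $U_n$. For large $O\in\cO$, let $I_O$ be the set of $n$ such that $U_n$ meets $O\setminus R$. Choose an infinite $I\subseteq\N$ such that $I_O\setminus I$ is infinite whenever $I_O$ is, and put $U':=\bigcup_{n\in I}U_n$. Then $O\setminus(R\cup U')$ either meets infinitely many $E$-orbits, or differs from $O\setminus R$ by a small set.

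By closing off in countably many steps, we obtain a countable $G$-invariant Boolean algebra $\cD\supseteq\cO$ of definable sets with two properties. Each large member splits into two large members, and in (\ref{light}) we may take $U'\in\cD$ whenever $R,U\in\cD$. Let $\Omega$ be its Stone space, with a fixed metric. Let $K\subseteq\Omega$ be the closed set of ultrafilters all of whose members are large; it has no isolated points. For $U\in\cD$ put $[U]:=\{q\in K:U\in q\}$, which is non-empty exactly when $U$ is large.

A definable locally finite graph on $X$ \emph{doubles} $q\in K$ if every member of $q$ contains an edge of the graph. Fix a countable $G$-invariant family $\cG$ of such graphs, so that each $[U]$ containing a doubled point contains a point doubled by a member of $\cG$. A large set $U\in\cD$ is of
\begin{itemize}
\item \emph{kind 1} if it has no minimal subset and $[U]$ has no doubled point;
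\item \emph{kind 2} if it has no minimal subset and the doubled points are dense in $[U]$;
\item \emph{kind 3} if it has no exceptional minimal subset, but each of its large subsets in $\cD$ has a minimal subset.
\end{itemize}
The kinds are mutually exclusive, and pass to large subsets in $\cD$. Let $K_i$ be the union of the sets $[U]$ with $U$ of kind $i$. These are disjoint $G$-invariant open subsets of $K$. The closure $K'$ of their union is a Cantor space or is empty. A large $U\in\cD$ with no exceptional minimal subset has a subset of one of the three kinds. The same is true of its large subsets in $\cD$, so $[U]\subseteq K'$.

\begin{lem}\label{kind1}
A set $U$ of kind 1 is solid, and the fibres of any tight correspondence with domain in $U$ are singletons.
\end{lem}

\begin{proof}
The small subsets of $U$ are finite. So if $U$ is not solid, it contains points $u_n$ ($n\in\N$) from distinct finite $E$-orbits, for some $E$. We may assume that they converge in $\Omega$, necessarily to a point $q\in[U]$. The $G_{(E)}$-images of the pairs $\{u_{2n},u_{2n+1}\}$ form a locally finite graph which doubles $q$, a contradiction.

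Let $\Gamma$ be tight over $F$, with domain $L\subseteq U$. Its fibres are finite and of equal size. Join distinct points $a,a'$ if they lie in a common fibre $\Gamma^b$. Then $a\in\scl(Fa')$, since otherwise the $Fa'b$-orbit of $a$ would be all of $\Gamma^b$. As $U\cap\scl(Fa')$ is finite, this graph is locally finite. Any large $E$-definable $V\subseteq L$, with $E\supseteq F$, has a point outside $\scl(E)$, so by tightness contains a whole fibre. If the fibres were not singletons, the graph would therefore double every point of $[L]$.
\end{proof}

An \emph{anchor} is an infinite set $S\subseteq X$, together with a finite set $E$ and sets $C_s\subseteq K'$ ($s\in S$) of size at most one, such that each $s\in S$ has a finite orbit under the pointwise stabiliser in $G$ of $E\cup C_s$. The elements of the $C_s$ are its \emph{marks}. An infinite subset of an anchor is again an anchor.

\begin{lem}\label{anchor}
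Given a chain and a light set $R\in\cD$, every infinite definable set $U$ contains an anchor with no mark in $[W\cup R]$.
\end{lem}

\begin{proof}
If some $U\cap\acl(E)$ is infinite, then it is an anchor with no marks. Otherwise, by Lemmas~\ref{fibres} and~\ref{transport}, there are $E$ defining $U$ and the chain, and an infinite $E$-orbit $S\subseteq U$, such that $D_s\setminus W$ is large for all $s\in S$. Here $D_s:=D_{\acl}(s/E)$. The number of $s\in S$ with $a\in D_s$ is finite, and depends only on the $E$-orbit of $a$.

Fix $s\in S$. For finite $Y\subseteq S\setminus\acl(Es)$, put
\[N_Y:=D_s\setminus\Bigl(W\cup\bigcup_{y\in Y}D_y\Bigr)\in\cO.\]
We show that $N_Y$ is large. Let $O$ be an $Es$-orbit in $D_s\setminus W$, and suppose that each of its points lies in $d$ of the sets $D_y$ ($y\in S$). By Theorem~\ref{facts}(i), $Y$ has $d+1$ pairwise disjoint images under $G_{(Es)}$. The corresponding images of $N_Y$ cover $O$. So $N_Y$ meets every such $O$. If $N_Y$ were small, there would be only finitely many such $O$, all small, and $D_s\setminus W$ would be small.

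As $R$ is light, each $N_Y\setminus R$ is large. By compactness some $q_s\in K$ contains all these sets. If $g\in G_{(E)}$ fixes $q_s$, then $D_{s^g}\in q_s$, so $s^g$ lies in the finite set $S\cap\acl(Es)$.

Put $C_s:=\{q_s\}$. To see that $q_s\in K'$, it suffices to show that no minimal $V\subseteq D_s$ is exceptional. As $V$ meets finitely many $E$-orbits, there is $d$ such that each point of each $G_{(E)}$-image of $V$ lies in at most $d$ of the $D_y$. If $V$ were exceptional, there would be $d+1$ elements $g\in G_{(E)}$ with the $s^g$ distinct and the $V^g$ in one class. A common point of these $V^g$ gives a contradiction.
\end{proof}

\begin{lem}\label{pin}
Suppose given a chain in which the domain of each $\Gamma_j$ is of one of the three kinds, a light set $R\in\cD$, a finite union $M$ of non-exceptional minimal sets, and a point $x$. Put $F^*:=F_1\cup\ldots\cup F_m$. There is a countable family of anchors such that:

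(i) each anchor is disjoint from $M$ and from every $L_j$ of kind 1, and has no mark in $[W\cup R]$;

(ii) all the anchors and their marks lie in one countable compact subset of $\Omega$;

(iii) if $g\in G_{(F^*)}$ fixes a point of each anchor, then $g$ fixes $x$.
\end{lem}

\begin{proof}
Take the tree $T$ of Lemma~\ref{tree}, and let $O$ be one of its successor sets. We first find an infinite definable set $O'$, disjoint from $M$ and from every $L_j$ of kind 1, and a map $\pi:O'\to O$ such that $G_{(F^*b)}$ fixes $\pi(b)$ for all $b\in O'$.

If $O$ is small, then it meets each $L_j$ of kind 1 in a finite set; delete these points and let $\pi$ be the inclusion. If $O$ is large, start with $O'=O$ and treat the $L_j$ of kind 1 in increasing order of $j$. If $O'\cap L_j$ is small, delete it. Otherwise replace $O'$ by the large set $\Gamma_j(O'\cap L_j)$, which misses $L_1,\ldots,L_j$. In that case compose $\pi$ with the map taking $b$ to the unique point of $\Gamma_j^b$, given by Lemma~\ref{kind1}. Finally delete $M$. By Lemma~\ref{anchor}, $O'$ contains an anchor satisfying (i).

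Now build a new tree, level by level, assigning to each of its sequences a sequence of $T$ of the same length. If $\bar s$ has been assigned $\bar a$, and $\bar a$ has successor set $O$, let the successor set of $\bar s$ be the anchor just found. To the extension $\bar ss$ assign $\bar a\pi(s)$. The successor sets of any subtree of the new tree satisfy (iii). For an element $g$ as in (iii) fixes some leaf pointwise, hence also the leaf of $T$ assigned to it, and hence $x$.

To obtain (ii) we use the following observation. Given a map from the leaves of a tree to a compact metric space, there is a point $p$ such that, for each $\varepsilon>0$, the image of the leaves of some subtree has countable closure and lies within $\varepsilon$ of $p$. This is proved by induction on the height. Take such points $p_i$ for the trees above the first-level nodes, and pass to a subsequence converging to a point $p$. Then use subtrees within $1/i$ of $p_i$, for all sufficiently large $i$.

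Apply this to the map into a power of $\Omega$ which lists the entries of a leaf and their marks, repeating an entry if it has no mark.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{noexch}]
We first choose anchors for all points, and then construct $B$.

Enumerate $X$ as $x_1,x_2,\ldots$, and the sets of the three kinds as $U_1,U_2,\ldots$. (If there are no such sets, omit steps 2 and 3 below, and later take $Z=P=\emptyset$.) At each stage we have a chain, a light set $R\in\cD$, a finite union $M$ of non-exceptional minimal sets, and a countable compact set $\Pi\subseteq\Omega$. All are initially empty. To \emph{pin} a point is to apply Lemma~\ref{pin} to it with the current data, and add to $\Pi$ the set in (ii). Call $U\in\cD$ \emph{clear} if it belongs to no ultrafilter in $\Pi$. Every large $U\in\cD$ has a large clear subset in $\cD$, since $[U]$ is uncountable. Stage $n$ has three steps.
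\begin{enumerate}
\item Pin $x_n$.
\item If $U_n$ is of kind 3, add to $M$ a clear minimal subset of $U_n$. Call this minimal set \emph{reserved}.
\item Put $U:=U_n\setminus W$. If $U$ is small, do nothing. If $U$ is large but not solid, use (\ref{light}) to add to $R$ a large clear subset $Q\in\cD$ of $U$, keeping $R$ light. If $U$ is solid, take a tight correspondence $\Gamma$ over some $F$ from Lemma~\ref{extend}, and pin each point of $F$. Then choose in the domain of $\Gamma$ a large clear set $Q$ which is an $E$-orbit for some $E$, as solidity permits. Append $(\Gamma,F,Q)$ to the chain.
\end{enumerate}
Call the sets $Q$ chosen in step 3 \emph{plots}. By Lemma~\ref{kind1}, the plots of kind 1 all belong to the chain. Let $C$ be the complement in $K'$ of the union of the sets $[Q]$, for $Q$ a plot. By step 3, $C$ is closed and nowhere dense in $K'$.

Every mark lies in $C$, and every anchor is disjoint from all reserved sets and all plots of kind 1. This follows from Lemma~\ref{pin}(i) for sets chosen before the anchor, and from clearness for those chosen after it. Also, each $F_j$ is pinned before it enters the chain. So Lemma~\ref{pin}(iii) and induction give:
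\begin{equation}\label{enough}
\text{if $g\in G$ fixes a point of every anchor, then $g=1$.}
\end{equation}
Let $H$ be the pointwise stabiliser of $C$ in $G$. For each anchor $S$, with finite set $E$, the points of $S$ have finite $H_{(E)}$-orbits.

Apply Lemma~\ref{tags} to $C\subseteq K'$ to obtain $Z$ and $P$. As the dense set we take the union of $K_1$, $K_3$, and the points of $K_2$ doubled by members of $\cG$. For $z\in Z\cap K_2$, fix a graph $\Delta_z\in\cG$ doubling $z$. Say that $B\subseteq X$ \emph{flags} $q$ if one of the following holds:
\begin{itemize}
\item $q\in K_1$, and every member of $q$ meets $B$;
\item $q\in K_2$, and for some $\Delta\in\cG$, every member of $q$ contains an edge of $\Delta$ lying in $B$;
\item $q\in K_3$, and every member of $q$ contains a minimal set disjoint from $B$.
\end{itemize}
The group $G_{\{B\}}$ preserves the set of flagged points. We shall arrange that the closure of this set is $P$.

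We construct $B$ in steps. At each step $B$ is finite, and there is a set $N$ from which no further points may be added. It is the union of a finite set and finitely many reserved sets. There is one task for each anchor, each $z\in Z$ and each minimal set, and each task is performed at infinitely many steps. At step $k$, first add to $N$ the points of $B$ and their neighbours in the first $k$ graphs of $\cG$. Then perform the task for that step, as follows.

\smallskip
{\em An anchor $S$, with finite set $E$.} Let $H_{(E)}h_1,H_{(E)}h_2,\ldots$ be a fixed list of the countably many cosets of $H_{(E)}$ in $H$. For all but finitely many $s\in S$, the finite set $\Phi:=\bigcup_{i\leq k}(s^{H_{(E)}})^{h_i}$ misses the current $B$. As $S\cap N$ is finite, we may choose such an $s$ outside $N$. Add $s$ to $B$ and $\Phi$ to $N$. (Compare the treatment of cosets in \cite{lehner}.)

\smallskip
{\em A point $z\in Z\cap K_i$.} Take $U\in z$ of kind $i$, with all its points within $1/k$ of $z$. As $N$ is small, $U\setminus N\in z$. If $i=1$, add to $B$ a point of $U\setminus N$. If $i=2$, add to $B$ both ends of an edge of $\Delta_z$ in $U\setminus N$. If $i=3$, add to $N$ a reserved subset of $U$.

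\smallskip
{\em A minimal set $V$.} If $V\setminus N$ is infinite, add to $B$ one of its points lying outside the first $k$ plots of kind 1. This is possible since each of those plots meets $V$ in a finite set.

\medskip
{\em Claim.} For the resulting set $B$, the closure of the set of flagged points is $P$.

\medskip
{\em Proof of Claim.} Each $z\in Z$ is flagged, because of its task. For $z\in K_3$, note that a reserved set added to $N$ meets $B$ in a finite set.

As $C\subseteq P$, it remains to show that if $Q$ is a plot and $q\in[Q]\setminus P$, then $q$ is not flagged. Choose $U\in q$ with $U\subseteq Q$, at positive distance from $P$. The tasks for points of $Z$ affect $U$ at only finitely many steps.

Suppose that $Q$ is of kind 1. Tasks for anchors add no point of $U$ to $B$, and tasks for minimal sets add finitely many. So $U\cap B$ is finite, and $U\setminus B\in q$.

Suppose that $Q$ is of kind 2, and let $\Delta\in\cG$. With finitely many exceptions, the two ends of an edge of $\Delta$ in $B$ were added at the same step, and hence by a task for a point of $Z$. So $U$ contains finitely many such edges, and deleting them leaves a member of $q$ containing none.

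Suppose that $Q$ is of kind 3. Only finitely many of the reserved sets added to $N$ meet $U$, and deleting them leaves a set $U'\in q$. A minimal set $V\subseteq U'$ meets $N$ in a finite set at every step, so its task puts a point of $V$ into $B$. This proves the claim.

\medskip
Now let $g\in G_{\{B\}}$. By the claim $g$ induces a homeomorphism of $P$, so $g\in H$. Given an anchor, let $g\in H_{(E)}h_i$, and consider a step $k\geq i$ devoted to that anchor. For the $s$ and $\Phi$ of that step, $s^g\in\Phi\cap B=\{s\}$. By (\ref{enough}), $g=1$. So $B$ is distinguishing, contrary to our assumption.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Clearly (a) and (b) are incompatible. By Propositions~\ref{noalg}, \ref{exch} and~\ref{noexch}, it remains only to check that if there is a distinguishing set, then there is a distinguishing moiety. If some finite or cofinite set is distinguishing, then $G$ has a finite base, so is countably infinite. By Theorem~\ref{facts}(iii), for each $g\neq1$ in turn we can choose undecided points $y\neq y^g$, put $y$ into $B$ and exclude $y^g$. The resulting set $B$ is a distinguishing moiety.
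\end{proof}

\section{Further remarks}

The classification of finite simple groups enters the proof only through Theorem~\ref{facts}(iv), which is applied only to locally compact groups. In particular, it is not needed when $G$ is the automorphism group of an $\omega$-categorical structure.

Lemma~\ref{cut} gives a test for (a) which does not mention bases.

\begin{cor}
Let $G\neq\Sym(X)$ be closed and primitive, and let $V$ be an infinite $F$-orbit. If any finitely many infinite definable subsets of $V$ are all cut by a single translate of $V$, then $G$ has a regular orbit on moieties.
\end{cor}

For the random graph, with $V$ the neighbour set of a vertex, the hypothesis follows at once from the extension property. In the other direction, (b) holds if $G$ has no algebraicity and every infinite definable set contains the support of a non-identity element, as for $\Aut({\mathbb Q},<)$. This condition on supports is not necessary. It fails for the dense local order, whose distinguishing number is infinite \cite{lns}.

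Lockett and Macpherson \cite{lm} call two groups \emph{strongly orbit-equivalent} if they have the same orbits on the power set. They point to an example of Stoller, in which a proper subgroup of $\Sym(X)$ is strongly orbit-equivalent to $\Sym(X)$. Since a proper subgroup is intransitive on a regular orbit, Theorem~\ref{main} restricts such examples.

\begin{cor}
If $G$ is closed and primitive, and has algebraicity or a nowhere dense base, then no proper subgroup of $G$, closed or not, is strongly orbit-equivalent to $G$.
\end{cor}

We have not classified the groups satisfying (b). Lemma~\ref{cut} suggests that their definable sets resemble intervals in an order or cones in a tree, as happens for many of the Jordan groups in \cite{am}.

\begin{question}
Suppose that $G\neq\Sym(X)$ satisfies Theorem~\ref{main}(b). Is $G$ contained in a Jordan group on $X$ which is not highly transitive?
\end{question}

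\begin{thebibliography}{99}
\bibitem{am} S.\,A. Adeleke, H.\,D. Macpherson, Classification of infinite primitive Jordan permutation groups, \emph{Proc. London Math. Soc.} (3) 72 (1996), 63--123.

\bibitem{babai} L. Babai, Asymmetric coloring of locally finite graphs and profinite permutation groups: Tucker's Conjecture confirmed, \emph{J. Algebra} 607 (2022), 64--106.

\bibitem{blps} A. Bonato, C. Laflamme, M. Pawliuk, N. Sauer, Distinguishing number of universal homogeneous Urysohn metric spaces, arXiv:1811.06023.

\bibitem{bpp} L. Brailovsky, D.\,V. Pasechnik, C.\,E. Praeger, Subsets close to invariant subsets for group actions, \emph{Proc. Amer. Math. Soc.} 123 (1995), 2283--2295.

\bibitem{cns} P.\,J. Cameron, P.\,M. Neumann, J. Saxl, On groups with no regular orbits on the set of subsets, \emph{Arch. Math.} 43 (1984), 295--296.

\bibitem{dm} J.\,D. Dixon, B. Mortimer, \emph{Permutation Groups}, Springer, New York, 1996.

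\bibitem{ikt} W. Imrich, S. Klav\v{z}ar, V. Trofimov, Distinguishing infinite graphs, \emph{Electron. J. Combin.} 14 (2007), R36.

\bibitem{lns} C. Laflamme, L. Nguyen Van Th\'e, N. Sauer, Distinguishing number of countable homogeneous relational structures, \emph{Electron. J. Combin.} 17 (2010), R20.

\bibitem{lehner} F. Lehner, Asymmetric colouring of locally compact permutation groups, arXiv:2208.08844.

\bibitem{lm} D.\,C. Lockett, H.\,D. Macpherson, Orbit-equivalent infinite permutation groups, arXiv:1207.2649.

\bibitem{neumann} P.\,M. Neumann, The structure of finitary permutation groups, \emph{Arch. Math.} 27 (1976), 3--17.

\bibitem{seress} \'A. Seress, Primitive groups with no regular orbits on the set of subsets, \emph{Bull. London Math. Soc.} 29 (1997), 697--704.

\bibitem{stw} S.\,M. Smith, T.\,W. Tucker, M.\,E. Watkins, Distinguishability of infinite groups and graphs, \emph{Electron. J. Combin.} 19(2) (2012), P27.
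\end{thebibliography}
\end{document}
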